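\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cl}{\mathcal{C}}

\title[Tree Builder Random Walk by counting leaves]{Tree Builder Random Walk:
ballisticity, recurrence and trapping by counting leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tree Builder Random Walk attaches a random number of leaves to its position
once every $s$ steps. Iacobelli, Ribeiro, Valle and Zuazn\'abar proved that under
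uniform ellipticity it is ballistic for odd $s$, and that for even $s$ it is
recurrent or gets trapped, depending on how fast the tree grows. We give short
proofs of these results. They rest on a pigeonhole inequality: to move towards
the root the walker must, on average, visit every leaf it has attached, and it
visits at most one leaf per step. No auxiliary process, coupling or bootstrap is
needed. For even $s$ the same inequality gives the exact boundary between
recurrence and trapping, in an arbitrary environment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Tree Builder Random Walk (TBRW) is a simple random walk which enlarges the
tree it walks on. It was introduced by Iacobelli, Ribeiro, Valle and
Zuazn\'abar~\cite{IRVZ} as a common extension of the models in \cite{FIN} and
\cite{FIORR}, and it is an instance of a random walk in a changing
environment~\cite{ABGK}. The difficulty in studying it is that the shape of the
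tree depends on the path of the walker, and conversely. In this paper we reprove
the main results of \cite{IRVZ} without estimating the degree of any vertex from
below. Only the total number of leaves attached so far is used.

\subsection{The model}

Let $T_0$ be a locally finite rooted tree, possibly with a self-loop at the
root, and with at least one edge. Let $X_0$ be a vertex of $T_0$. The parameters
are an integer $s\ge1$ and a sequence $\bxi=(\xi_n)_{n\ge0}$ of non-negative
integer random variables, the \emph{environment}. Call the multiples of $s$
\emph{growth times}. Given $\bxi$, the pair $(T_n,X_n)$ evolves in two moves.
\begin{enumerate}
\item If $n$ is a growth time, $T_{n+1}$ is $T_n$ with $\xi_n$ new leaves
attached to $X_n$. Otherwise $T_{n+1}=T_n$.
\item The walker crosses one of the $d_n$ edges of $T_{n+1}$ at $X_n$, chosen
uniformly, and arrives at $X_{n+1}$. The loop counts as one edge.
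\end{enumerate}
We write $D_n$ for the \emph{depth} of $X_n$, its distance from the root, and
picture the root at the top. We write $N_n$ for the number of leaves attached at
times strictly before $n$.

\subsection{Environment conditions}

We use three conditions from \cite{IRVZ}. The first is uniform ellipticity: for
some $\kappa>0$,
\begin{equation}\tag{UE}\label{UE}
\Pd(\xi_n\ge1)\ge\kappa\quad\text{for all } n .
\end{equation}
The other two concern $S_n=\sum_{j=1}^n\xi_{sj}$. They ask for a constant $c>0$
and a positive function $g$, respectively $f$, such that
\begin{align}
\limsup_n S_n/g(n)\le c\ \text{ a.s.},&\qquad \textstyle\sum_n 1/g(n)=\infty,
\tag{S}\label{S}\\
\liminf_n S_n/f(n)\ge c\ \text{ a.s.},&\qquad \textstyle\sum_n 1/f(n)<\infty.
\tag{I}\label{I}
\end{align}
Both will enter only through the series
\[
\Sigma=\sum_{n\ge0}\frac1{1+N_n}.
\]
Since $N_n\le\xi_0+S_n$, condition \eqref{S} gives $\Sigma=\infty$ almost surely.
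Since $N_m\ge S_n$ for $m>sn$, condition \eqref{I} gives $\Sigma<\infty$ almost
surely.

\begin{remark}
In \cite{IRVZ}, $S_n$ is introduced as $\xi_1+\dots+\xi_n$, but in the proofs it
counts the leaves actually attached, as it does here. Under either reading
\eqref{S} gives $\Sigma=\infty$. For \eqref{I} the present reading is the
relevant one, because $\xi_j$ has no effect unless $s$ divides $j$.
\end{remark}

\subsection{Main results}

The walk is \emph{recurrent} if almost surely every vertex of $\bigcup_nT_n$ is
visited infinitely often. It is \emph{null recurrent} if in addition, from some
state $(T_n,X_n)$ of positive probability, some vertex of $T_n$ has a hitting
time of infinite mean. The walker gets \emph{trapped} if $X_{2n}$ is eventually
constant.

\begin{theorem}[Recurrence and trapping for $s$ even]\label{thm:even}
Let $s$ be even, $T_0$ finite and $\bxi$ arbitrary. Almost surely:
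\begin{enumerate}[(i)]
\item if $\Sigma=\infty$, every vertex of $\bigcup_nT_n$ is visited infinitely
often;
\item if $\Sigma<\infty$, the walker gets trapped.
\end{enumerate}
In particular the walk is recurrent under \eqref{S}, and gets trapped almost
surely under \eqref{I}.
\end{theorem}

The last sentence is the theorem of \cite{IRVZ} for even $s$, where independence
is also assumed in the trapped case. Recurrence for $\xi_n\equiv1$ goes back
to~\cite{FIN}. The next statement is also from \cite{IRVZ}; the loop is a
standing assumption there when $s$ is even.

\begin{proposition}[Null recurrence for $s$ even]\label{prop:null}
Let $s$ be even and let $T_0$ be finite, with a loop at the root. If the $\xi_n$
are independent and satisfy \eqref{S} and \eqref{UE}, the walk is null
recurrent.
\end{proposition}

Our main aim is a simple proof of the ballisticity theorem of \cite{IRVZ}.

\begin{theorem}[Ballisticity for $s$ odd]\label{thm:odd}
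Let $s$ be odd and let the $\xi_n$ be independent and satisfy \eqref{UE}. There
is $c=c(s,\kappa)>0$ such that, for every initial state $(T_0,X_0)$,
\[
\liminf_{n\to\infty}\frac{D_n}{n}\ge c\qquad\text{almost surely.}
\]
\end{theorem}

For $s=1$ and i.i.d.\ Bernoulli variables this was first proved in \cite{FIORR}.
The proofs in \cite{FIORR,IRVZ} compare the time needed to climb $r$ levels with
the time needed to descend $r$ levels. The first is bounded below by coupling the
walk with a \emph{loop process} and showing that a degree in that process grows
exponentially. The second is bounded above by a bootstrap over powers of
$\log n$, which for $s>1$ requires a case analysis of parities. The renewal theory
of \cite{R,AR} takes these results as input. A different route, for $s=1$ and
i.i.d.\ environments, is due to Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and
Singh~\cite{BCCLS}. They encode local times by urns and a branching Markov chain,
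compute a quasi-stationary distribution, and then use regeneration times. This
also handles biased walks. It relies, however, on the urns at different vertices
being independent, which is lost when growth is governed by a global clock, as it
is for $s>1$ or for laws depending on $n$.

We keep the comparison of climbing and descending times, and replace both
estimates.
\begin{itemize}
\item \emph{Climbing $r$ levels takes longer than any power of $r$}
(Proposition~\ref{prop:climb}). This follows from a pigeonhole argument over the
attached leaves, Lemma~\ref{lem:count}.
\item \emph{Moving $r$ levels, up or down, takes at most some power of $r$}
(Proposition~\ref{prop:exit}). This follows from a linear recursion for the
expected number of visits to a level.
\end{itemize}
Hence the walker moves down. Lemma~\ref{lem:count} also proves trapping.

The pigeonhole argument and the recursion are, to our knowledge, new for this
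model. The other ingredients are not. The comparison with gambler's ruin along a
path, and its use to show that one further level is usually gained before a long
climb, come from \cite{FIORR}; our martingale for it is a simple case of the
potentials used in \cite{ABGK}. Letting the walker bounce until a growth time is
an idea of \cite{IRVZ}. The symmetry between the edges at a vertex is used in
\cite{FIN,IRVZ,BCCLS}, and the parity observation in Section~\ref{sec:even} is
from \cite{FIN}. No result of these papers is assumed below.

Section~\ref{sec:hit} contains the estimates that hold for every $s$.
Sections~\ref{sec:even} and~\ref{sec:odd} treat even and odd $s$, and
Section~\ref{sec:final} has some comments. The whole proof of
Theorem~\ref{thm:odd} consists of Sections~\ref{sec:local}, \ref{sec:climb}
and~\ref{sec:odd}.

\section{Long hitting times}\label{sec:hit}

\subsection{Local times and leaves}\label{sec:local}

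In this subsection the environment is arbitrary. Let $\F_n$ be generated by
$(T_j,X_j)_{j\le n}$, and let $\G_n$ be generated by $\F_n$ and the whole
of~$\bxi$. Note that $T_{n+1}$ is $\G_n$-measurable.

From a vertex with a child the walker steps down with probability at least
$1/2$. The depth can decrease over two steps only if the first step leads to the
parent, which has a child, and the second does not lead down. Therefore
\begin{equation}\label{eq:two}
\Pd(D_{n+2}\ge D_n\mid\G_n)\ge\tfrac12 .
\end{equation}

For a time $t$ and a stopping time $\rho\ge t$, possibly infinite, define the
local time
\[
\ell(t,\rho)=\sum_{t\le j<\rho}\frac{\ind\{X_j=X_t\}}{d_j}.
\]
Each edge at $X_j$ is chosen with probability $1/d_j$. So for every edge $e$ of
$T_{t+1}$ at $X_t$, selected in a $\G_t$-measurable way,
\begin{equation}\label{eq:sym}
\Ed\big[\#\{j\in[t,\rho):\text{step $j$ leaves $X_t$ along $e$}\}\mid\G_t\big]
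=\Ed[\ell(t,\rho)\mid\G_t].
\end{equation}

The first lemma says that climbing costs local time.

\begin{lemma}[Gambler's ruin]\label{lem:ruin}
For every integer $r\ge1$,
\[
r\,\Pd\big(D_j=D_t-r\text{ for some }j\in[t,\rho]\mid\G_t\big)
\le\Ed[\ell(t,\rho)\mid\G_t].
\]
\end{lemma}

\begin{proof}
Condition on $\G_t$. We may assume $D_t\ge r$. Let $x_0=X_t$, let
$x_1,\dots,x_r$ be its successive ancestors, and let $\eta$ be the first time
after $t$ at which the walker is at $x_r$. This is also the first time after $t$
at which the depth is $D_t-r$. For any vertex $y$, present or future, put
$h(y)=i$ if $x_i$ is the vertex of this path nearest to $y$.

Only steps along the path change $h$. From $x_i$ with $0<i<r$, the changes $+1$
and $-1$ are equally likely. From $x_0$, the change is $+1$ with probability
$1/d_j$ and $0$ otherwise. Thus $h(X_j)-\ell(t,j)$, stopped at $\eta$, is a
martingale started from $0$. Since $h\ge0$ and $h(x_r)=r$, optional stopping at
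$\eta\wedge\rho\wedge n$ gives
$r\,\Pd(\eta\le\rho\wedge n\mid\G_t)\le\Ed[\ell(t,\rho)\mid\G_t]$. Let
$n\to\infty$.
\end{proof}

The second lemma says that, when there are many leaves, some local time is
small.

\begin{lemma}[Counting leaves]\label{lem:count}
For $1\le m\le n$, on the event $\{N_m>0\}$,
\[
\min_{t<m}\Ed[\ell(t,n)\mid\bxi]\le\frac{n}{N_m}.
\]
\end{lemma}

\begin{proof}
Condition on $\bxi$. If the leaf $u$ is attached at time $t<m$, then by
\eqref{eq:sym} the expected number of jumps from $X_t$ to $u$ among the first $n$
steps equals $\Ed[\ell(t,n)\mid\bxi]$. There are $N_m$ such leaves, and each of
the $n$ steps is a jump to at most one of them.
\end{proof}

\subsection{Climbing takes superpolynomial time}\label{sec:climb}

Fix $s$ and $\kappa$. Let $\Cl$ be the class of all TBRWs with an independent
environment satisfying \eqref{UE} and with any initial state, where we now let
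the growth times be any one residue class modulo $s$. The results above hold
unchanged for these walks. By the strong Markov property, a walk in $\Cl$
\emph{restarted} at an $(\F_n)$-stopping time is again in $\Cl$, conditionally on
the past. Put
\[
\eta_r=\inf\{n:D_n=D_0-r\},\qquad \tau_r=\inf\{n:D_n=D_0+r\},
\]
with $\inf\emptyset=\infty$.

\begin{proposition}\label{prop:climb}
For every walk in $\Cl$ and all integers $b,p\ge2$,
\[
\Pd\big(\eta_{pb^2}\le b^{p}\big)\le\frac{2sp}{\kappa b}.
\]
\end{proposition}

\begin{proof}
Since $\eta_{b^2}\ge b^2>b$, the event in question is contained in the union of
\[
A_i=\big\{\eta_{ib^2}>b^i,\ \eta_{(i+1)b^2}\le b^{i+1}\big\},\qquad 1\le i<p.
\]
Fix $i$ and put $m=b^i$. On $A_i$, for \emph{every} $t<m$, the walker reaches
depth $D_t-b^2$ during $[t,bm]$. Lemmas~\ref{lem:ruin} and~\ref{lem:count} give
$b^2\,\Pd(A_i\mid\bxi)\le bm/N_m$. As $m/b\ge1$,
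\[
\Pd(A_i\mid\bxi)\le\min\Big\{1,\frac{m}{bN_m}\Big\}\le\frac{2m}{b(1+N_m)}.
\]
Now $N_m$ dominates a binomial variable $B$ with parameters $k=\lfloor
m/s\rfloor$ and $\kappa$, and
\[
\Ed\frac1{1+B}=\frac{1-(1-\kappa)^{k+1}}{(k+1)\kappa}\le\frac{s}{\kappa m}.
\]
Hence $\Pd(A_i)\le 2s/(\kappa b)$. Sum over $i$.
\end{proof}

\subsection{Hitting times of infinite mean}

The next lemma is needed only for Proposition~\ref{prop:null}.

\begin{lemma}\label{lem:infinite}
If $r>1+s2^s/\kappa$, then $\Ed\,\eta_r=\infty$ for every walk in $\Cl$.
\end{lemma}

\begin{proof}
Suppose $\Ed\,\eta_r<\infty$. Then $a=\Ed\,\#\{j<\eta_r:D_j\ge D_0\}$ lies in
$[1,\infty)$. Call a growth time $t$ \emph{good} if $t<\eta_r$, $\xi_t\ge1$ and
$D_t\ge D_0-1$. Let $a'$ be the expected number of good times.

Suppose $j<\eta_r$ and $D_j\ge D_0$, and let $t$ be the first growth time in
$[j,\infty)$. By \eqref{UE} and \eqref{eq:two}, with probability at least
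$\kappa2^{-s}$ given $\F_j$, we have $\xi_t\ge1$ and the depth stays at least
$D_j-1$ during $[j,t]$. In that case $t$ is good. Each $t$ arises from at most
$s$ values of $j$, so $sa'\ge\kappa2^{-s}a$.

At each good time $t$ select one of the new leaves. Its depth is at least $D_0$.
Since $\eta_r<\infty$, the walker almost surely reaches depth $D_t-(r-1)$ during
$[t,\eta_r]$. By \eqref{eq:sym} and Lemma~\ref{lem:ruin}, the expected number of
visits to the selected leaf before $\eta_r$, given $\G_t$, is at least $r-1$.
Hence $a\ge(r-1)a'\ge(r-1)\kappa2^{-s}a/s>a$, a contradiction.
\end{proof}

\section{The case $s$ even: recurrence or trapping}\label{sec:even}

We use L\'evy's conditional Borel--Cantelli lemma \cite[Section~5.3]{Du}: if
$B_j\in\G_{j+1}$ for all $j$, then almost surely infinitely many $B_j$ occur if
and only if $\sum_j\Pd(B_j\mid\G_j)=\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
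Condition on $\bxi$, and label the new vertices in order of appearance. Put
$L(x)=\sum_j\ind\{X_j=x\}/d_j$. By L\'evy's lemma, almost surely, for every
vertex $x$ and every edge $e$ at $x$, the walker leaves $x$ along $e$ infinitely
often if and only if $L(x)=\infty$. The crossings of an edge of a tree alternate
in direction, so neighbours $x,y$ satisfy $L(x)=\infty$ if and only if
$L(y)=\infty$. By connectedness, almost surely one of the following holds:
\begin{enumerate}[(a)]
\item every edge is crossed infinitely often;
\item every edge is crossed finitely often, and every $L(x)$ is finite.
\end{enumerate}
The theorem follows from two implications.

\smallskip
\emph{In case} (b) \emph{the walker gets trapped and $\Sigma<\infty$.} Choose an
even time $n_0$ from which on the loop, if there is one, is not used. The depths
$D_n$, for even $n\ge n_0$, all have the same parity. Growth times are even, so
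every vertex attached from time $n_0$ on has a depth of the other parity. Thus
$X_n\in T_{n_0}$ for all even $n\ge n_0$. The finitely many edges of $T_{n_0}$ are
eventually not crossed. So there is a vertex $x$ with $X_n=x$ for all large
even~$n$. Finally, $d_n\le|E(T_0)|+N_{n+1}$ and $N_n$ is non-decreasing, so
$L(x)<\infty$ forces $\Sigma<\infty$.

\smallskip
\emph{If $\Sigma<\infty$, then} (b) \emph{holds almost surely.} Fix an edge $e$ of
$T_0$ and $m$ with $N_m>0$. By Lemma~\ref{lem:count} there is $t<m$ with
$\Ed[\ell(t,2m)\mid\bxi]\le2m/N_m$. To cross $e$ after time $t$, the walker must
leave $X_t$ along the edge that points towards $e$ (along $e$ itself, if $X_t$ is
an endpoint of $e$). By \eqref{eq:sym},
\[
\Pd\big(e\text{ is crossed at some step in }[m,2m)\mid\bxi\big)\le\frac{2m}{N_m}.
\]
By Cauchy's condensation test, $\Sigma<\infty$ makes these bounds summable along
$m=2^k$. So $e$ is almost surely crossed finitely often, which excludes (a).
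\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
The walk is recurrent by Theorem~\ref{thm:even}. Because of the loop, any two
vertices are joined by walks of every sufficiently large length. Hence, from any
state and for any vertex $y$ of the current tree, with positive probability the
walker is at $y$ at a growth time, attaches a leaf there and steps onto it. By
induction every depth is reached with positive probability. From a state of depth
$r>1+s2^s/\kappa$, the hitting time of the root has infinite mean by
Lemma~\ref{lem:infinite}.
\end{proof}

\section{The case $s$ odd: ballisticity}\label{sec:odd}

Throughout this section $s$ is odd, and constants depend only on $s$ and
$\kappa$.

\subsection{Leaving a strip takes polynomial time}

The parity of $s$ is used only in the following lemma.

\begin{lemma}\label{lem:down}
For every walk in $\Cl$ we have $\Pd(\tau_1\le2s)\ge\delta:=\kappa2^{-s}$.
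\end{lemma}

\begin{proof}
Since $s$ is odd, one of the times $0,2,\dots,2s-2$ is a growth time, say $2k$.
With probability at least $\kappa$ we have $\xi_{2k}\ge1$. Given this,
$D_{2k}\ge D_0$ with probability at least $2^{-k}$ by \eqref{eq:two}, and then
the next step leads down with probability at least $1/2$. Finally, $k+1\le s$.
\end{proof}

\begin{proposition}\label{prop:exit}
There are constants $C,\gamma$ such that $\Ed[\tau_r\wedge\eta_r]\le Cr^\gamma$
for every walk in $\Cl$ and every $r\ge1$.
\end{proposition}

\begin{proof}
Count the visits to the initial depth made before descending $r$ levels:
\[
V_r=\#\{n<\tau_r:D_n=D_0\},\qquad v_r=\sup_{\Cl}\Ed\,V_r .
\]
The sequence $v_r$ is non-decreasing and $v_1\ge1$. It is also finite. Indeed, by
Lemma~\ref{lem:down}, from each visit the walker reaches depth $D_0+r$ within
$2sr$ steps with probability at least $\delta^r$. So
$\Pd(V_r\ge k+2sr)\le(1-\delta^r)\Pd(V_r\ge k)$ for $k\ge1$, and
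$v_r\le2sr\delta^{-r}$.

Since $\ell(0,\tau_1)\le V_1$, Lemma~\ref{lem:ruin} shows that for every walk in
$\Cl$,
\[
\Pd(\eta_r<\tau_1)\le v_1/r .
\]
Apply this to the walk restarted at $\tau_r$. With probability at most $v_1/r$ it
returns to depth $D_0$ before $\tau_{r+1}$. If it does, restart it again at the
time of that return. This gives
\begin{equation}\label{eq:rec}
v_{r+1}\le v_r+\frac{v_1}{r}\,v_{r+1}.
\end{equation}
For $r\ge2v_1$ it follows that
$v_{r+1}\le(1+2v_1/r)\,v_r\le(1+1/r)^{2v_1}v_r$. Thus $v_r/r^{2v_1}$ is eventually
non-increasing, hence bounded.

Before time $\tau_r\wedge\eta_r$ the walker occupies fewer than $2r$ depths.
Restarting at the first visit to each of them gives
$\Ed[\tau_r\wedge\eta_r]\le2r\,v_{2r}$. The claim follows with $\gamma=2v_1+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:odd}}

Fix an integer $p>2\gamma$. For an integer $b\ge2$ put
\[
r=pb^2,\qquad M=b^p,\qquad \rho=\tau_r\wedge\eta_r\wedge M .
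\]
By Propositions~\ref{prop:climb} and~\ref{prop:exit} and Markov's inequality, for
every walk in $\Cl$,
\[
\Pd(D_\rho\ne D_0+r)\le\Pd(\eta_r\le M)+\Pd(\tau_r\wedge\eta_r>M)
\le\frac{2sp}{\kappa b}+\frac{C(pb^2)^\gamma}{b^p}.
\]
Fix $b$ so large that the right-hand side is at most $1/4$. Since
$|D_\rho-D_0|\le r$, we get $\Ed[D_\rho-D_0]\ge r/2$.

Let $\rho_0=0$, and let $\rho_{k+1}-\rho_k$ be the time $\rho$ of the walk
restarted at $\rho_k$. The increments $D_{\rho_{k+1}}-D_{\rho_k}$ lie in $[-r,r]$
and have conditional mean at least $r/2$ given $\F_{\rho_k}$. Azuma's
inequality~\cite{Az} states that a sum of $k$ martingale differences, each bounded
by $K$ in absolute value, is at most $-\lambda$ with probability at most
$e^{-\lambda^2/(2kK^2)}$. With $K=2r$ it gives
\[
\Pd\big(D_{\rho_k}-D_0\le kr/4\big)\le e^{-k/128}.
\]
So almost surely $D_{\rho_k}\ge kr/4$ for all large $k$. If
$\rho_k\le n<\rho_{k+1}$, then $n<(k+1)M$ and $D_n\ge D_{\rho_k}-r$. Therefore
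\[
\liminf_{n\to\infty}\frac{D_n}{n}\ge\frac{r}{4M}\qquad\text{almost surely.}
\]
This proves the theorem with $c=r/(4M)$. \qed

\section{Final comments}\label{sec:final}

\subsection{Dependent environments}
In the proof of Theorem~\ref{thm:odd}, independence serves only to restart the
walk and to compare $N_m$ with a binomial variable. Both remain available if we
merely assume $\Pd(\xi_n\ge1\mid\xi_0,\dots,\xi_{n-1})\ge\kappa$ for all $n$,
provided $\Cl$ is defined by this condition and $\xi_0,\dots,\xi_{n-1}$ are added
to $\F_n$. So the theorem holds for such environments too.

\subsection{The speed}
The constant $c(s,\kappa)$ obtained here is very small, and we have not tried to
improve it. In the generality of Theorem~\ref{thm:odd} the lower limit cannot be
replaced by a limit: \cite{R} gives an independent environment in which $D_n/n$
does not converge. For $s=1$ and i.i.d.\ environments the limit exists
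\cite{FIORR,R,BCCLS}, and its regularity is studied in \cite{R,AR}.

\end{document}
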